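\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}

\begin{document}

\title{A Short Proof for the Mixing Time of Long Range Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini, Berger and Yadin proved that the mixing time of long-range
percolation on the cycle of length $N$ is $N^{s-1}$, up to
poly-logarithmic factors, when $1<s<2$, and is at least of order $N^2$
when $s>2$. We give a short, elementary proof. The upper bound comes
from repeatedly halving an interval, and needs no multicommodity flows,
no Erd\H{o}s--R\'enyi graphs and no diameter estimate. The argument also
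removes the logarithms: for $1<s<2$ the expected mixing time is of order
$N^{s-1}$.
\end{abstract}

\section{Introduction}

This note concerns the random walk on a cycle of length $N$ to which
chords are added independently, a chord of length $r$ with probability
about $\beta r^{-s}$. Benjamini, Berger and Yadin \cite{BBY} showed that
the mixing time $\tau$ satisfies, a.a.s.\ (with probability tending to
$1$ as $N\to\infty$),
$$ cN^{s-1}\le\tau\le N^{s-1}\log^C N \quad\text{if } 1<s<2,
\qquad\qquad \tau\ge cN^2\quad\text{if } s>2 . $$
We reprove all three inequalities. The difficult one is the upper bound,
which we obtain with $C=2$. One more paragraph then gives
$\E\tau=O(N^{s-1})$.

The idea is as follows. The two halves of an interval of length $n$ are
joined by order $n^{2-s}$ edges. The endpoints of these edges form a
random sample of each half, independent of the edges inside the halves.
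So we can compare the averages of a function over the two halves by
comparing it along these edges, at the price of a sampling error of
relative size $n^{-(2-s)/2}$. For $s<2$ these errors are summable over
the dyadic scales.

\subsection{The Model}

Fix $s>1$ and $\beta>0$, and let $N\ge3$. Put $V=\{1,\dots,N\}$ and
$d(x,y)=\min\{|x-y|,N-|x-y|\}$. The graph $G=G_{s,\beta}(N)$ on $V$
contains every pair with $d(x,y)=1$ (the \emph{cycle edges}). It contains
each other pair independently with probability
$1-\exp(-\beta d(x,y)^{-s})$, and these edges are the \emph{chords}. An
\emph{interval} is a nonempty set of consecutive integers in $V$. We
write $\deg(S)=\sum_{x\in S}\deg(x)$ and $m=\deg(V)$.

For a random variable $X$ let $[X]_p=(\E|X|^p)^{1/p}$. The positive
constants $c,C$ may change from line to line. They depend only on $s$,
$\beta$, and the exponent $p$ when there is one.

\subsection{Mixing Time}

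The lazy walk has $P(x,x)=1/2$, and $P(x,y)=1/(2\deg(x))$ for neighbors
$x,y$. It is reversible for $\pi(x)=\deg(x)/m$, and its eigenvalues
$1=\lambda_1>\lambda_2\ge\cdots$ are nonnegative. The \emph{mixing time}
$\tau=\tau(G)$ is the first $t$ for which
$\frac12\sum_y|P^t(x,y)-\pi(y)|\le\frac14$ for all $x$. The
\emph{relaxation time} is $\trel=1/(1-\lambda_2)$.

For an interval $I$ and a real function $f$ set
$$ \En_I(f)=\sum_{\substack{\{x,y\}\in E(G)\\ x,y\in I}}(f(x)-f(y))^2,
\qquad \En=\En_V,\qquad \|f\|_{\deg}^2=\sum_{x\in V}\deg(x)f(x)^2 , $$
where each edge is counted once. Then
$\langle f,f-Pf\rangle_\pi=\En(f)/(2m)$. We use two textbook facts about
reversible chains \cite[Chapters 12 and 13]{LP}. The first is the
variational formula for $\lambda_2$, which here reads
\begin{equation}\label{eq:var}
\trel=2\max_{f\text{ nonconstant}}\ \min_{a\in\mathbb{R}}\
\frac{\|f-a\|_{\deg}^2}{\En(f)} .
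\end{equation}
The second is
\begin{equation}\label{eq:mix}
(\trel-1)\log2\ \le\ \tau\ \le\
\Big\lceil\trel\log\frac{4}{\min_x\pi(x)}\Big\rceil .
\end{equation}
Since $\pi(x)\ge N^{-2}$, the right-hand side is at most $C\trel\log N$.

\subsection{Remarks}

\begin{itemize}

\item The upper bound in \cite{BBY} is proved by contracting intervals
of length about $N^{s-1}\log N$, finding an Erd\H{o}s--R\'enyi graph in
the quotient, and lifting a multicommodity flow from it. This relies on
Sinclair's theorems \cite{Sinclair} relating flows and mixing in both
directions, on the mixing time of the Erd\H{o}s--R\'enyi graph, and on a
tail estimate for the poly-logarithmic diameter of long-range
percolation \cite{BB}. None of these is used here.

\item Crawford and Sly \cite{CS} extended the flow method to higher
dimensions and to graphs without nearest-neighbor edges, and observed
that it appears to lose logarithms unavoidably. Cipriani and Salvi
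\cite{CiSa} adapted it to scale-free percolation. For $s>2$, Mitsche and
Scali \cite{MS} recently obtained the order $N^2$ on an interval, as part
of a theorem in all dimensions. For $1<s<2$ we know of no earlier upper
bound without logarithms. Ours holds in expectation, so that
$\tau/N^{s-1}$ is tight; we do not claim that a fixed constant bounds
this ratio a.a.s.

\item The main step is the recursion in Lemma \ref{lem:halves}. The
tools around it are classical. Lemma \ref{lem:sample} is a case of
Rosenthal's inequality \cite{Rosenthal} for vectors, and replacing an
average by a random sample is Maurey's empirical method \cite{Pisier}.
Telescoping over block averages is the usual route to multiscale
Poincar\'e inequalities; see \cite{AKM}, and \cite{CGW} for long-range
walks. Multiscale electrical estimates for long-range percolation go
back to Berger \cite{Berger}. Section \ref{sec:nolog} is a version of
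Nash's argument \cite{DSC}.

\item The lower bounds rest on the same features of the graph as in
\cite{BBY}: long edges are scarce, and for $s>2$ there are linearly many
cuts \cite{BB}. We derive both from one test function.

\end{itemize}

\section{Upper Bound}

Throughout this section $1<s<2$.

\subsection{Energy Norms and Sampling}

Let $I$ be an interval. For a signed measure $\mu$ on $I$ of total mass
zero, write $\mu(f)=\sum_x\mu(x)f(x)$ and
$$ \|\mu\|_I=\max\{\mu(f)\ :\ \En_I(f)\le1\} . $$
The cycle edges make $I$ connected, so $\sqrt{\En_I}$ is a Euclidean
norm on functions modulo constants, and $\|\cdot\|_I$ is its dual norm.
In particular $\|\cdot\|_I$ is Euclidean. It depends only on the edges
inside $I$, and has the following properties.
\begin{itemize}
\item[(a)] If $\mu$ is supported on a subinterval $A$, then
$\|\mu\|_I\le\|\mu\|_A$, because $\En_A\le\En_I$.
\item[(b)] If $F$ is a set of distinct edges inside $I$, each given an
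orientation, then
$\|\sum_{(x,y)\in F}(\delta_x-\delta_y)\|_I\le\sqrt{|F|}$, by
Cauchy--Schwarz.
\item[(c)] If $\mu,\nu$ are probability measures on $I$, then
$\|\mu-\nu\|_I\le\sqrt{|I|}$. For point masses apply (b) to a path of
cycle edges; the general case follows by averaging.
\end{itemize}

\begin{lem}\label{lem:sample}
Let $v_1,\dots,v_k$ be vectors in a Euclidean space, with sum zero. Let
$F\subset\{1,\dots,k\}$ contain each index independently with
probability $q$, and put $\lambda=kq$. Then for every even $p\ge2$,
$$ \E\Big\|\sum_{i\in F}v_i\Big\|^p\le
p^p(1+\lambda)^{p/2}\cdot\frac1k\sum_{i=1}^k\|v_i\|^p . $$
\end{lem}

\begin{proof}
Let $M=\frac1k\sum_i\|v_i\|^p$ and $\eta_i=\mathbf{1}_{i\in F}-q$. Then
$\sum_{i\in F}v_i=\sum_i\eta_iv_i$. Expanding the $p$th power into inner
products bounds the left-hand side by
$$ \sum_{i_1,\dots,i_p}|\E\,\eta_{i_1}\cdots\eta_{i_p}|\
\|v_{i_1}\|\cdots\|v_{i_p}\| . $$
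Group the terms by the partition of $\{1,\dots,p\}$ that records which
indices coincide. There are at most $p^p$ partitions, and those with a
singleton class contribute $0$. For $a\ge2$ we have $|\E\eta_i^a|\le q$.
So a partition with class sizes $a_1,\dots,a_r\ge2$ contributes at most
$$ \prod_{l=1}^r\Big(q\sum_i\|v_i\|^{a_l}\Big)\le
\prod_{l=1}^r\lambda M^{a_l/p}=\lambda^rM , $$
by Jensen's inequality, and here $r\le p/2$.
\end{proof}

\subsection{Halving an Interval}

Let $u_I$ be the uniform probability measure on $I$. If $|I|=n\ge2$, the
\emph{halves} of $I$ are the interval $A$ of its first
$\lfloor n/2\rfloor$ points and $B=I\setminus A$. Set
$$ \rho_I=\|u_A-u_B\|_I , $$
and $\rho_I=0$ if $|I|=1$. Thus $\rho_I^2$ is the effective resistance,
inside $I$, between the uniform measures on the two halves. The next
lemma says that it is no larger in order than the resistance of
$n^{2-s}$ parallel edges.

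\begin{lem}\label{lem:halves}
For every even $p\ge2$ and every interval $I$,
$\ [\rho_I]_p\le C|I|^{s/2-1}$.
\end{lem}

\begin{proof}
We bound $\rho_I$ together with
$$ \sigma_I=\max_{x\in I}\big[\,\|\delta_x-u_I\|_I\,\big]_p , $$
which vanishes for singletons. Let $|I|=n\ge2$, let $A,B$ be the halves,
and put $\sigma=\max\{\sigma_A,\sigma_B\}$.

Each pair in $A\times B$ is an edge with probability at least
$q=1-\exp(-\beta n^{-s})$. Discarding edges independently, we obtain a
set of edges $F\subset A\times B$ that contains each pair independently
with probability exactly $q$, and is independent of the edges inside $A$
and inside $B$. Its expected size is $\lambda=q|A||B|\ge cn^{2-s}$.

Sum the identity
$u_A-u_B=(\delta_x-\delta_y)-(\delta_x-u_A)+(\delta_y-u_B)$ over
$(x,y)\in F$. By (a) and (b),
$$ |F|\,\rho_I\le\sqrt{|F|}+Z_A+Z_B , $$
where
$$ Z_A=\Big\|\sum_{(x,y)\in F}(\delta_x-u_A)\Big\|_A,\qquad
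Z_B=\Big\|\sum_{(x,y)\in F}(\delta_y-u_B)\Big\|_B . $$
The vectors $\delta_x-u_A$, indexed by $(x,y)\in A\times B$, have sum
zero. Lemma \ref{lem:sample}, applied conditionally on the edges inside
$A$, therefore gives
$[Z_A]_p\le p\sqrt{1+\lambda}\,\sigma_A\le C\sqrt\lambda\,\sigma$. The
same bound holds for $Z_B$.

If $|F|\ge\lambda/2$, divide by $|F|$. Otherwise use
$\rho_I\le\sqrt n$ from (c); by Chernoff's bound this case has
probability at most $e^{-\lambda/8}$. Hence
\begin{equation}\label{eq:rho}
[\rho_I]_p\le\sqrt{2/\lambda}+\frac2\lambda\big([Z_A]_p+[Z_B]_p\big)
+\sqrt n\,e^{-\lambda/(8p)}\le Cn^{s/2-1}(1+\sigma) .
\end{equation}

It remains to bound $\sigma$ by a constant. The measure $u_I$ is a
convex combination of $u_A$ and $u_B$. So for $x\in A$ we have
$\|\delta_x-u_I\|_I\le\|\delta_x-u_A\|_A+\rho_I$, and likewise for
$x\in B$. Thus $\sigma_I\le\sigma+[\rho_I]_p$, and by \eqref{eq:rho},
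$$ 1+\sigma_I\le\big(1+Cn^{s/2-1}\big)
\big(1+\max\{\sigma_A,\sigma_B\}\big) . $$
Iterate this until a singleton is reached. Each halving divides the
length by at least $3/2$, so for every interval $I$,
$$ 1+\sigma_I\le\prod_{l\ge0}\big(1+C(3/2)^{l(s/2-1)}\big) . $$
The product is finite because $s<2$, and \eqref{eq:rho} now gives the
lemma.
\end{proof}

\subsection{The Upper Bound}

\begin{prop}\label{prop:upper}
For $1<s<2$ we have $\E\trel\le CN^{s-1}$, and
$$ \lim_{N\to\infty}
\Pr\big[\tau(G_{s,\beta}(N))\le N^{s-1}\log^2N\big]=1 . $$
\end{prop}

\begin{proof}
Let $\D_j$ be the partition of $V$ obtained by $j$ rounds of halving,
with singletons left as they are. Put $J=\lceil\log_2N\rceil$. Then
$\D_J$ consists of singletons, and for $j<J$ the partition $\D_j$ has
$2^j$ intervals, of lengths between $N2^{-j-1}$ and $N2^{-j+1}$. Set
$$ w_j=\max_{I\in\D_j}\sqrt{\deg(I)}\,\rho_I,\qquad
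R_j=w_j+\dots+w_{J-1}\qquad(0\le j<J) . $$

Given $f$, let $f_j$ be the function equal to $u_I(f)$ on each
$I\in\D_j$. If $I\in\D_j$ has halves $A,B$, then on $I$,
$$ |f_{j+1}-f_j|\le|u_A(f)-u_B(f)|\le\rho_I\sqrt{\En_I(f)} . $$
Since $\sum_{I\in\D_j}\En_I\le\En$, it follows that
$\|f_{j+1}-f_j\|_{\deg}\le w_j\sqrt{\En(f)}$. As $f_J=f$, the triangle
inequality gives
\begin{equation}\label{eq:poincare}
\|f-f_j\|_{\deg}\le R_j\sqrt{\En(f)} .
\end{equation}
The function $f_0$ is constant, so $\trel\le2R_0^2$ by \eqref{eq:var}.

Fix an even $p\ge4/(s-1)$; note that $p>4$. The variable $\deg(x)-2$ is
a sum of independent indicators with total mean at most
$2\beta\sum_{r\ge1}r^{-s}$. So $\E e^{\deg(x)}\le C$, and therefore
$[\deg(I)]_p\le C|I|$. By Cauchy--Schwarz and Lemma \ref{lem:halves},
$$ \big[\sqrt{\deg(I)}\,\rho_I\big]_p\le
[\deg(I)]_p^{1/2}\,[\rho_I]_{2p}\le C|I|^{(s-1)/2} . $$
Bounding a maximum of $p$th powers by their sum, we get
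$[w_j]_p\le C2^{j/p}(N2^{-j})^{(s-1)/2}$. Summing a geometric series,
\begin{equation}\label{eq:R}
[R_j]_p\le CN^{(s-1)/2}\,2^{-j(s-1)/4} .
\end{equation}
Thus $\E\trel\le2\E R_0^2\le CN^{s-1}$. By \eqref{eq:mix} we have
$\E\tau\le CN^{s-1}\log N$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Removing the Logarithm}\label{sec:nolog}

The upper bound of \cite{BBY} is now proved. So far we have used
\eqref{eq:poincare} only for $j=0$; the other values of $j$ give the
exact order.

\begin{prop}\label{prop:sharp}
For $1<s<2$ we have $\E\,\tau(G_{s,\beta}(N))\le CN^{s-1}$.
\end{prop}

\begin{proof}
Let $D=m/N$, and let $\|\cdot\|_\pi=\|\cdot\|_{\deg}/\sqrt m$ be the
norm of $L^2(\pi)$. If the law of the walk has density $h$ with respect
to $\pi$, then $t$ steps later it has density $f=P^th$. All degrees are
at least $2$, so $\sum_xf(x)\le m/2$, and hence $0\le f_j\le2^jD$ for
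$j<J$. Also $2(1-z)z^{2t}\le1/t$ for $z\in[0,1]$, so the spectral
theorem gives $\En(f)/m\le\|h\|_\pi^2/t$. By \eqref{eq:poincare},
$$ \|P^th\|_\pi\le\frac{R_j}{\sqrt t}\,\|h\|_\pi+2^jD . $$
Consequently, if $\|h\|_\pi\le2^{j+2}D$, then after
$\lceil16R_j^2\rceil$ steps the norm is at most $2^{j+1}D$.

Every density has norm at most $m\le2^JD$. Taking $j=J-1,\dots,0$ in
turn, we reach a density of norm at most $2D$. After
$\lceil\trel\log(4D)\rceil$ further steps the density is within $1/2$ of
the constant $1$ in $L^2(\pi)$, so the total variation distance to $\pi$
is at most $1/4$. Therefore
$$ \tau\le J+1+16\sum_{j<J}R_j^2+2R_0^2\log(4D) . $$
Take expectations, using \eqref{eq:R} and
$\E[R_0^2\log(4D)]\le[R_0]_4^2\,[4D]_2\le C[R_0]_4^2$.
\end{proof}

\section{Lower Bound}

Suppose that $f$ takes each of the values $0,1,\dots,k$, where $k\ge1$.
Then $\|f-a\|_{\deg}^2\ge2\sum_{i=0}^k(i-a)^2\ge k^3/6$ for every $a$.
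So by \eqref{eq:var},
\begin{equation}\label{eq:test}
\trel\ge\frac{k^3}{3\En(f)} .
\end{equation}

\begin{prop}\label{prop:lower}
For $1<s<2$ there is $c=c(s,\beta)>0$ such that
$$ \lim_{N\to\infty}\Pr\big[\tau(G_{s,\beta}(N))>cN^{s-1}\big]=1 . $$
\end{prop}

\begin{proof}
Take $f(x)=d(x,N)$ and $k=\lfloor N/2\rfloor$. There are at most $N$
pairs at each distance $r$, and $f$ changes by at most $r$ across such a
pair. Hence
$$ \E\,\En(f)\le N+\beta N\sum_{2\le r\le N/2}r^{2-s}
\le(1+\beta)N^{4-s} . $$
Since $\En(f)$ is a sum of independent variables with values in
$[0,N^2]$, its variance is at most $(1+\beta)N^{6-s}=o(N^{8-2s})$. By
Chebyshev's inequality, $\En(f)\le2(1+\beta)N^{4-s}$ a.a.s. Now apply
\eqref{eq:test} and \eqref{eq:mix}.
\end{proof}

Together with Proposition \ref{prop:sharp}, this shows that
$cN^{s-1}\le\E\tau\le CN^{s-1}$.

\section{A Phase Transition}

For $s>2$ we use the same test function, after contracting the parts of
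the cycle that lie under chords.

\begin{prop}
For $s>2$ there is $c=c(s,\beta)>0$ such that
$$ \lim_{N\to\infty}\Pr\big[\tau(G_{s,\beta}(N))\ge cN^2\big]=1 . $$
\end{prop}

\begin{proof}
For each pair with $d(x,y)\ge2$ fix a shortest arc from $x$ to $y$, and
say that the pair \emph{covers} the cycle edges of this arc. Call a
cycle edge \emph{free} if no chord of $G$ covers it, and let $K$ be the
number of free edges. Put $b_\ell=\beta\sum_{r>\ell}r^{1-s}$. Since
$s>2$, this is finite and tends to $0$ as $\ell\to\infty$.

At most $r$ pairs at distance $r$ cover a given cycle edge. So each
cycle edge is free with probability at least $e^{-b_0}$, and
$\E K\ge e^{-b_0}N$. Next let $U,U'$ be the events that $\{i,i+1\}$ and
$\{i',i'+1\}$ are free (with $N+1$ read as $1$), and let $\ell=d(i,i')$.
Then $\Pr[U]\Pr[U']=e^{-b}\,\Pr[U\cap U']$, where $b$ is the sum of
$\beta d(x,y)^{-s}$ over the pairs that cover both edges. These pairs
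have $d(x,y)>\ell$, so
$$ \Pr[U\cap U']-\Pr[U]\Pr[U']\le b\le b_\ell . $$
Thus $\mathrm{Var}(K)\le2N\sum_{\ell=0}^{N}b_\ell=o(N^2)$, and
$K\ge e^{-b_0}N/2$ a.a.s.

On this event, deleting the free edges cuts the cycle into $K$ arcs,
and every other edge of $G$ has both ends in the same arc. Label the
arcs by $\Z/K\Z$ in cyclic order, and let $f(x)$ be the distance in
$\Z/K\Z$ from $0$ to the label of the arc containing $x$. Then $f$ takes
all the values $0,\dots,\lfloor K/2\rfloor$. It changes only across free
edges, and by at most $1$, so $\En(f)\le K$. By \eqref{eq:test},
$\trel\ge\lfloor K/2\rfloor^3/(3K)\ge cN^2$, and \eqref{eq:mix}
completes the proof.
\end{proof}

The exponent $2$ is sharp. Property (b), applied to a path of cycle
edges, gives $|f(x)-f(1)|^2\le N\En(f)$ for every $f$ and every $s$. So
$\trel\le2mN$ by \eqref{eq:var}, and $\E\tau\le CN^2\log N$.

\begin{thebibliography}{99}

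\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, Mesoscopic
higher regularity and subadditivity in elliptic homogenization,
\emph{Comm. Math. Phys.} 347 (2016), 315--361.

\bibitem{BB} I.~Benjamini and N.~Berger, The diameter of long-range
percolation clusters on finite cycles, \emph{Random Structures
Algorithms} 19 (2001), 102--111.

\bibitem{BBY} I.~Benjamini, N.~Berger and A.~Yadin, Long-range
percolation mixing time, \emph{Combin. Probab. Comput.} 17 (2008),
487--494. Revised version: arXiv:math/0703872.

\bibitem{Berger} N.~Berger, Transience, recurrence and critical behavior
for long-range percolation, \emph{Comm. Math. Phys.} 226 (2002),
531--558.

\bibitem{CGW} X.~Chen, C.~Gu and J.~Wang, Quantitative stochastic
homogenization for long-range random walks with critical jump index,
arXiv:2604.21162.

\bibitem{CiSa} A.~Cipriani and M.~Salvi, Scale-free percolation mixing
time, arXiv:2111.05201.

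\bibitem{CS} N.~Crawford and A.~Sly, Simple random walk on long range
percolation clusters I: heat kernel bounds, \emph{Probab. Theory Related
Fields} 154 (2012), 753--786. arXiv:0907.2434.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste, Nash inequalities for
finite Markov chains, \emph{J. Theoret. Probab.} 9 (1996), 459--510.

\bibitem{LP} D.~A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing
Times}, 2nd ed., American Mathematical Society, 2017.

\bibitem{MS} D.~Mitsche and C.~Scali, Mixing time and isoperimetry of
long-range percolation in the diffusive regime, arXiv:2610.11808.

\bibitem{Pisier} G.~Pisier, Remarques sur un r\'esultat non publi\'e de
B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981,
\'Ecole Polytechnique.

\bibitem{Rosenthal} H.~P.~Rosenthal, On the subspaces of $L^p$ ($p>2$)
spanned by sequences of independent random variables, \emph{Israel J.
Math.} 8 (1970), 273--303.

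\bibitem{Sinclair} A.~Sinclair, Improved bounds for mixing rates of
Markov chains and multicommodity flow, \emph{Combin. Probab. Comput.} 1
(1992), 351--370.

\end{thebibliography}

\end{document}
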